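# Optimal cross-validation and exact oracle recovery for regular histograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oracle inequalities show that many cross-validation (CV) procedures are asymptotically optimal, but do not rank them. We rank them for regular histograms under the $L^2$-loss, when the derivative of the density is Hölder of order $\gamma>1/2$. We obtain the excess risk of the selected histogram with its exact constant, and the limit law of its number of bins. Leave-$p$-out and $V$-fold CV have excess risk at least of order $n^{-5/6}\sqrt{\log n}$, whatever $p$ and $V$. Over all splitting schemes satisfying a mild spreading condition, the best order is $n^{-5/6}$. We find the best constant and characterize the schemes attaining it: they effectively validate on a number of observations of order $n/\log n$. Among bias-corrected $V$-fold criteria the most variable one, $V=2$, is asymptotically the best. Finally, a simple rule outside the CV family selects the exact minimizer of the unobserved loss with probability tending to one. No rule can do so uniformly when $\gamma<1/2$.

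## 1. Introduction

Given estimators $(\hat s_D)_{D\in\mathcal M_n}$ of a density $s$, a model selection procedure $\hat D$ is usually assessed through an *oracle inequality*
$$\|s-\hat s_{\hat D}\|^2\le C_n\min_{D\in\mathcal M_n}\|s-\hat s_D\|^2 .$$
It is called asymptotically optimal when $C_n\to1$. Since many procedures have this property, choosing among them requires the true size of $C_n-1$, which an upper bound does not provide.

Least-squares CV for histograms goes back to Rudemo (1982), and its asymptotic optimality to Stone (1985). Celisse (2014) proved that leave-$p$-out (Lpo) is asymptotically optimal for projection estimators whenever $p=o(n)$. He then asked which $p$ is best. Minimizing his upper bound, together with simulations on regular histograms, suggested $p\approx Cn/\log n$. A theory precise enough to compare splitting schemes is one of the main open directions in the survey of Arlot and Celisse (2010).

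Most finer comparisons rest on variances. Burman (1989), O'Connell and Speiser (2026) and Nachum, Urbanke and Weinberger (2026) study CV as an estimator of the risk. For model selection, Arlot and Lerasle (2016) showed that the variance of increments of $V$-fold criteria involves the factor $1+4/(V-1)$. They argued heuristically that selection therefore improves with $V$. For nested trigonometric models, Maillard (2021) approximated the hold-out and incomplete $V$-fold criteria by a convex function plus a time-changed Brownian motion, leaving the risk of the selected estimator for future work.

Sharp second-order results are classical for smoothly parametrized families. For kernel estimators, Hall and Marron (1987a, 1987b) proved that the loss-optimal bandwidth cannot be estimated at a relative rate faster than $n^{-1/10}$, and that leave-one-out (Loo) attains this rate. Hall and Johnstone (1992) studied the negative correlation between the CV choice and the loss-optimal choice, and improved the constant. The related notion of excess optimism is studied by Tibshirani and Rosset (2019). Regular histograms are neither nested nor smoothly parametrized, and the high variability of their CV criterion has long been noticed [Scott and Terrell (1987)].

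This paper determines the optimal CV procedures for regular histograms. Section 2 writes every CV criterion as a quadratic form. Section 3.1 deals with *estimation*. Theorem 3.1 gives an equivalent of the excess risk, which depends on the scheme through two numbers only. Theorem 3.2 optimizes over schemes, and shows that no Lpo or $V$-fold procedure reaches the optimal rate. Section 3.2 deals with *identification*. In contrast with kernels, the loss-optimal histogram can be recovered exactly (Theorem 3.3), and the smoothness threshold for this is sharp (Theorem 3.4). Section 4 is a discussion, and all proofs are in the Appendices.

## 2. Cross-validation as a quadratic form

### 2.1. Statistical framework

Let $X_1,\dots,X_n$ be i.i.d. with law $P$ and density $s$ on $[0,1]$. Let $P_n$ be their empirical measure and $\|\cdot\|$ the norm of $L^2([0,1])$. We write $\ell=\log n$.

The number of bins $D$ ranges over $\mathcal M_n=\{1,\dots,D_{\max}\}$, where $\sqrt n\le D_{\max}\le n$. Set $K_D(x,y)=D$ if $x$ and $y$ lie in the same interval $[(j-1)/D,j/D)$, and $K_D(x,y)=0$ otherwise. Let $\Pi_D$ be the orthogonal projection with kernel $K_D$, and
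$$\hat s_D=\frac1n\sum_{i=1}^nK_D(\cdot,X_i),\quad s_D=\Pi_Ds,\quad B(D)=\|s-s_D\|^2,\quad L(D)=\|s-\hat s_D\|^2 .$$
The *oracle* $D^*$ is the minimizer of $L$. Ties are always broken in favor of the smallest $D$. A selector $\hat D$ is measured by its *excess risk* and its *oracle ratio*,
$$\mathcal E(\hat D)=\mathbb EL(\hat D)-\min_D\mathbb EL(D),\qquad C_{\rm or}(\hat D)=\mathbb E\big[L(\hat D)/L(D^*)\big].$$
The second is the quantity simulated by Celisse (2014).

### 2.2. Splitting schemes

A *scheme* is a probability distribution on the test sets $e\subset\{1,\dots,n\}$ of a given size $p\in\{1,\dots,n-1\}$. Let $\hat s_D^{(e)}$ be the histogram of the $h=n-p$ observations outside $e$. The scheme selects the minimizer $\hat D$ of
$$\operatorname{crit}(D)=\mathbb E_e\Big[\|\hat s_D^{(e)}\|^2-\frac2p\sum_{i\in e}\hat s_D^{(e)}(X_i)\Big].$$
The final estimator $\hat s_{\hat D}$ uses the whole sample. Define the validation weights $b_i$, the *effective validation size* $m$ and the ratio $\kappa$ by
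$$b_i=\frac{\mathbb P_e(i\in e)}p,\qquad m=\Big(\sum_ib_i^2\Big)^{-1}\in[p,n],\qquad\kappa=\frac nm .$$

*Hold-out* uses one test set, so $m=p$.

*Lpo and $V$-fold CV* test all observations equally often, so $m=n$. For the latter, $p=n/V$.

*Incomplete schemes* use $J$ disjoint test sets, so $m=Jp$. With $p=1$, this is Loo in which only $m$ of the observations are ever left out.

We also consider Burman's (1989) *corrected $V$-fold criterion*, where $V\ge2$ divides $n$. It adds to the $V$-fold criterion the empirical risk $\|\hat s_D\|^2-2P_n\hat s_D$, and subtracts the average of $\|\hat s_D^{(e)}\|^2-2P_n\hat s_D^{(e)}$ over the folds.

### 2.3. Closed-form expressions

Formulas of the following type appear in Celisse (2014) and Arlot and Lerasle (2016). Put $\omega_i=b_i+1/n$.

**Lemma 2.1.** *For every scheme, $\operatorname{crit}(D)=\sum_{i,j}w_{ij}K_D(X_i,X_j)$, where $w$ is a symmetric matrix with Frobenius norm $\|w\|_F\le1/h+2/\sqrt{hp}$. Moreover:*

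1. *$\sum_jw_{ij}=-b_i$, $w_{ii}\ge0$ and $\sum_iw_{ii}=1/h$.*
2. *If $p\le n/2$, then $|w_{ij}|\le2(\omega_i+\omega_j)/n$.*
3. *If $p=o(n)$, then $\tau:=n^2\sum_{i\ne j}w_{ij}^2\sim2\kappa-1$.*

*The corrected $V$-fold criterion has the same form. It satisfies 1 and 2 with $h=n$ and $b_i=1/n$, and $\tau\sim1+4/(V-1)$.*

Define the centered functions
$$H_D(x,y)=K_D(x,y)-s_D(x)-s_D(y)+\|s_D\|^2,\qquad g_D=s-s_D-B(D),$$
and the centered variables
$$U_D=\frac1{n^2}\sum_{i\ne j}H_D(X_i,X_j),\qquad G_D=-\sum_{i\ne j}w_{ij}H_D(X_i,X_j)-2\sum_ib_ig_D(X_i).$$

**Lemma 2.2.** *If $s$ is bounded, there is a random variable $C_0$ not depending on $D$ such that*
$$L(D)=B(D)+\frac Dn+U_D+O\Big(\frac1n\Big),\qquad\operatorname{crit}(D)=C_0+B(D)+\frac Dh-G_D+O\Big(\frac1h\Big).$$
*The remainders are bounded deterministically, with constants depending only on $\|s\|_\infty$.*

For Loo, $w_{ij}=-(n-1)^{-2}$ when $i\ne j$. Thus $U_D$ enters the loss and the criterion with opposite signs.

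## 3. Second-order optimality for model selection

### 3.1. The best scheme for estimation

#### 3.1.1. Assumptions

Let $\mathcal F(\gamma,M)$ be the set of $C^1$ densities on $[0,1]$ such that $\|s'\|_\infty\le M$, $|s'(x)-s'(y)|\le M|x-y|^\gamma$ and $I:=\int s'^2\ge1/M$.

*Smoothness.* For fixed $\gamma\in(1/2,1]$ and $M$,
$$s\in\mathcal F(\gamma,M).\tag{Smo}$$
The density need not be bounded away from zero. It may depend on $n$, so the results are uniform over $\mathcal F(\gamma,M)$.

*Spreading of the validation weights.*
$$\max_ib_i\le n^{1/8}/m.\tag{Spr}$$
All the examples of Section 2.2 have $\max_ib_i=1/m$. For Monte Carlo CV, Bernstein's inequality gives $\max_i b_i\le C\ell/m$ with probability tending to one over the draw of the splits. The results then apply conditionally on the splits.

The results involve the quantities
$$\alpha=\frac23\int s^2,\qquad\beta=\frac2I\int s\,s'^2,\qquad d_t=\Big(\frac{tI}6\Big)^{1/3},\qquad\varepsilon_n=\frac{\sqrt{d_n}}n\asymp n^{-5/6}.$$
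Here $d_n$ is the classical optimal number of bins [Scott (1979)], and $\min_D\mathbb EL(D)\sim3d_n/(2n)$.

#### 3.1.2. Main expansion

**Theorem 3.1 (Excess risk of CV).** *Assume (Smo), (Spr), $p=o(n)$ and $m\ge n^{3/4}$. Put*
$$v=(2\kappa-1)\alpha+\kappa\beta,\qquad\lambda=\sqrt{\tfrac12\log(n\kappa)},\qquad N^2=\frac{d_n^{3/2}\sqrt v}{3\lambda}.$$
*Then $(\hat D-d_{n-p})/N$ converges in law to $\mathcal N(0,1)$, and*
$$\mathcal E(\hat D)\sim\Big(\frac pn\Big)^2\frac{d_n}{6n}+\varepsilon_n\Big(\frac{\sqrt v}{2\lambda}+\frac{\alpha\lambda}{\sqrt v}\Big).\tag{1}$$
*The same holds for the corrected $V$-fold criterion, with $p$ replaced by $0$, $\kappa=1$ and $v=\alpha(1+4/(V-1))+\beta$.*

The first term of (1) is the cost of training on $n-p$ points. The second is the cost of the fluctuations of $\hat D$, and it grows with the noise level $v$ of the criterion.

The third term is a winner's curse. Polynomially many values of $D$ have nearly the same risk, and up to a common term their noises are nearly independent. CV picks one whose $G_D$ is extremely large, and this histogram tends to have a large error $U_D$. Additional noise in the criterion dilutes the effect, so this term *decreases* with $v$. For Loo it dominates.

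The oracle exploits the same fluctuations in the favorable direction.

**Proposition 3.1 (The oracle).** *Assume (Smo), and put $N_0^2=d_n^{3/2}\sqrt{2\alpha/\ell}/3$. Then $(D^*-d_n)/N_0$ converges in law to $\mathcal N(0,1)$, and $\mathcal E(D^*)\sim-\varepsilon_n\sqrt{\alpha\ell/2}$. For every selector,*
$$C_{\rm or}(\hat D)-1=(1+o(1))\frac{2n}{3d_n}\big[\mathcal E(\hat D)-\mathcal E(D^*)\big]+O(n^{-7}).\tag{2}$$

#### 3.1.3. Optimizing the scheme

The next result puts no restriction on $p$ or $m$.

**Theorem 3.2 (Optimal CV).** *Assume (Smo). Every sequence of schemes satisfying (Spr) has*
$$\mathcal E(\hat D)\ge(1+o(1))\sqrt{2\alpha}\,\varepsilon_n .$$
*Moreover, $\mathcal E(\hat D)\sim\sqrt{2\alpha}\,\varepsilon_n$ if and only if*
$$p=o(n^{11/12})\qquad\text{and}\qquad m\sim\Big(2+\frac\beta\alpha\Big)\frac n{\log n}.\tag{3}$$

Incomplete Loo can satisfy (3), and so can an incomplete scheme with only $\lceil n^{1/12}\rceil$ splits. By (1), incomplete Loo with any $m\asymp n/\log n$ attains the optimal rate $n^{-5/6}$, with no knowledge of $s$. The usual procedures do not.

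**Corollary 3.1 (Usual procedures).** *Assume (Smo).*

1. *For Lpo and $V$-fold CV with $p=o(n)$,*
$$\mathcal E(\hat D)\sim\Big(\frac pn\Big)^2\frac{d_n}{6n}+\alpha\varepsilon_n\sqrt{\frac{\log n}{2(\alpha+\beta)}},$$
$$C_{\rm or}(\hat D)-1\sim\frac19\Big(\frac pn\Big)^2+\Big(\sqrt\alpha+\frac\alpha{\sqrt{\alpha+\beta}}\Big)\sqrt{\frac{2\log n}{9d_n}}.$$
*Each quantity is equivalent to its minimum over all $p$ if and only if $p=o(n^{11/12}(\log n)^{1/4})$.*
2. *For hold-out, $\min_p\mathcal E(\hat D)\asymp n^{-4/5}(\log n)^{-2/5}$. This order is attained at $p\asymp n^{14/15}(\log n)^{-1/5}$.*
3. *For the corrected $V$-fold criterion,*
$$\mathcal E(\hat D)\sim\alpha\varepsilon_n\sqrt{\tfrac12\log n}\,\Big[\alpha\Big(1+\frac4{V-1}\Big)+\beta\Big]^{-1/2}.$$

By part 1, Lpo with $p\asymp n/\log n$ has $C_{\rm or}-1\asymp(\log n)^{-2}$, against $n^{-1/6}\sqrt{\log n}$ for Loo. The value suggested by Celisse's upper bound is therefore not the asymptotic optimum. Part 3 contains the variance factor of Arlot and Lerasle (2016), but the resulting excess risk is *increasing* in $V$.

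### 3.2. Identification of the oracle

We now ask whether the random index $D^*$ itself can be recovered. CV does not recover it.

**Corollary 3.2.** *Under (Smo), every sequence of schemes satisfying (Spr) has $\limsup\mathbb P(\hat D=D^*)<1$.*

Let $k=\lceil n^{1/5}\rceil$ and $t_j=(j-1/2)/k$. Let $\tilde s$ be the *frequency polygon* that interpolates linearly the points $(t_j,\hat s_k(t_j))$, $1\le j\le k$, with its first and last segments extended to $0$ and $1$. Select the histogram closest to it:
$$\tilde D=\operatorname*{Argmin}_{D\in\mathcal M_n}\|\hat s_D-\tilde s\|^2 .$$
Comparing candidates with a smoother pilot is an old idea, used for instance in the double kernel method of Devroye (1989). The rule does not depend on $\gamma$ or $M$.

**Theorem 3.3 (Exact recovery).** *Under (Smo),*
$$\mathbb P(\tilde D=D^*)\to1,$$
*and $C_{\rm or}(\tilde D)-1=O(n^{-1/6-c})$ for some $c>0$.*

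Thus, with probability tending to one, the oracle inequality holds with constant exactly $1$ and no remainder. By Proposition 3.1, $\tilde D$ eventually has smaller risk than every deterministic number of bins. By Theorem 3.2, no scheme satisfying (Spr) does.

**Theorem 3.4 (Smoothness threshold).** *Let $0<\gamma<1/2$ and $M\ge2$. Then*
$$\liminf_{n\to\infty}\ \inf_{\hat D}\ \sup_{s\in\mathcal F(\gamma,M)}\mathbb P\big(L(\hat D)\ge L(D^*)+n^{-5/6}\big)>0,$$
*where the infimum is over all selectors.*

## 4. Discussion

*Estimation.* A splitting scheme has two relevant parameters. The test size $p$ controls the bias and only needs to be small enough. The effective validation size $m$ balances variability against the winner's curse, and has an interior optimum. Lpo and $V$-fold CV fix $m=n$, which is why tuning $p$ or $V$ cannot reach the optimal rate. In particular, a criterion with smaller variance need not select better.

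*Identification.* The irregular dependence of the loss on $D$ harms CV, but it can be estimated from the data. It also separates the best histogram from the second best by enough to make exact recovery possible.

The results are asymptotic and concern regular histograms on an interval. The optimal scheme improves the excess risk of Loo by a factor of order $\sqrt{\log n}$, and $C_{\rm or}-1$ by a constant factor. The last bracket in (1) decreases with $v$ only while $v<2\alpha\lambda^2$. The results therefore do not contradict small-sample simulations that favor larger values of $V$ or $p$.

## Appendix A: Proofs for estimation

Throughout, $n$ is large, $c$ and $C$ are positive constants that may change from line to line, and $|\cdot|$ is the Euclidean norm or the cardinality. "W.o.p." means with probability at least $1-n^{-10}$. Since $L(D)\le Cn$, the exceptional events contribute $O(n^{-9})$ to any risk.

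### A.1. Closed-form expressions

**Proof of Lemma 2.1.** Let $y_i=\mathbf 1_{i\in e}/p$ and $x_i=(1-py_i)/h$. Since $K_D$ is a projection kernel, the formula holds with
$$w=\mathbb E_e[xx^\top-xy^\top-yx^\top].$$
The vectors $x$ and $y$ are probability vectors with disjoint supports, $|x|^2=1/h$ and $|y|^2=1/p$. This gives the Frobenius bound and part 1. Part 2 follows from $x_i\le2/n$.

Let $Q=\mathbb E_e[yy^\top]$ and $w^0_{ij}=n^{-2}-(b_i+b_j)/n$. Expanding gives
$$w=(n/h)^2w^0+(p/h)(2+p/h)Q,\qquad\|w^0\|_F^2=(2\kappa-1)/n^2 .$$
As $0\le Q_{ij}\le b_i/p$ and $\sum_jQ_{ij}=b_i$, we have $\|Q\|_F^2\le1/(pm)$. The second term of $w$ thus has squared norm $O(p\kappa/n^3)$. Also $\sum_iw_{ii}^2\le n/h^4$, which proves part 3.

For the corrected criterion, direct computation gives $w_{ij}=n^{-2}$ when $i,j$ are in the same fold, and $w_{ij}=-n^{-2}(V+1)/(V-1)$ otherwise. The claims follow. ∎

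**Proof of Lemma 2.2.** We have $\|\hat s_D-s_D\|^2=n^{-2}\sum_{i,j}H_D(X_i,X_j)$ and $H_D(x,x)=D+O(1)$, which gives the first formula. By part 1 of Lemma 2.1,
$$\operatorname{crit}(D)=\sum_{i,j}w_{ij}H_D(X_i,X_j)-2\sum_ib_is_D(X_i)+\|s_D\|^2 .$$
Substitute $s_D=s-g_D-B(D)$ and $\|s_D\|^2=\|s\|^2-B(D)$. ∎

### A.2. Bias, moments and localization

Let $\operatorname{saw}(x)=x-\lfloor x\rfloor-1/2$. Under (Smo), a Taylor expansion on each bin gives
$$(s-s_D)(x)=\frac{s'(x)\operatorname{saw}(Dx)}D+O(D^{-1-\gamma}),\qquad B(D)=\frac I{12D^2}+O(D^{-2-\gamma}).\tag{4}$$
For $D\asymp n^{1/3}$ the last remainder is $O(n^{-c}\varepsilon_n)$, because $\gamma>1/2$. The class $\mathcal F(\gamma,M)$ is compact in $C^1$, and $\beta$ and each $B(D)$ are positive and continuous on it. Hence $\alpha,\beta\asymp1$ and $B(D)\asymp D^{-2}$ for all $D$.

Put $r_t(D)=I/(12D^2)+D/t$ and $\rho(D)=D^{-2}+D/n$. Then $\rho(D)\ge n^{-2/3}$, $r_t(d_t)=3d_t/(2t)$, and
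$$r_t(D)-r_t(d_t)=\frac{(D-d_t)^2(2D+d_t)}{2tD^2}.\tag{5}$$
In particular, $\min_D\mathbb EL(D)=r_n(d_n)+O(n^{-c}\varepsilon_n)$.

We shall study processes with deterministic coefficients
$$Y_D=\sum_{i\ne j}u_{ij}H_D(X_i,X_j)+\sum_iu_ig_D(X_i),\qquad u_{ij}=u_{ji}.\tag{6}$$
Call $\theta\in\mathbb R_+^n$ an *envelope* of $Y$ if $|u_{ij}|\le(\theta_i\vee\theta_j)/n$ and $|u_i|\le\theta_i$. The process $U$ has envelope $\theta_i=1/n$. When $p\le n/2$, $G$ has envelope $\theta_i=4\omega_i$, with $|\theta|\asymp m^{-1/2}$.

**Lemma A.1.** *For $r\ge2$ and $D\le n$, $\|Y_D\|_{L^r}\le Cr^2|\theta|\sqrt{\rho(D)}$. W.o.p., $|Y_D|\le\ell^3|\theta|\sqrt{\rho(D)}$ for all $D\le n$. If all $u_i=0$, then $\rho(D)$ can be replaced by $D/n$, and only boundedness of $s$ is needed.*

*Proof.* Relabel the observations so that $\theta$ is nondecreasing. Then $Y_D=\sum_iF_{i,D}(X_i)$ is a sum of martingale differences, where
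$$F_{i,D}(x)=2\sum_{j<i}u_{ij}H_D(x,X_j)+u_ig_D(x).$$
Here $|u_{ij}|\le\theta_i/n$, $|H_D|\le CD$, $\mathbb EH_D(x,X_1)^2\le CD$ and $|g_D|\le C/D$. Bernstein's inequality gives
$$\sup_x\|F_{i,D}(x)\|_{L^r}\le Cr\theta_i\sqrt{\rho(D)}.\tag{7}$$
For martingale differences $Z_i$, Burkholder's inequality gives $\|\sum Z_i\|_{L^r}\le Cr(\sum\|Z_i\|_{L^r}^2)^{1/2}$. This proves the moment bound. Markov's inequality with $r=\ell$ and a union bound give the rest. ∎

**Lemma A.2.** *Let $t\in[n/2,n]$, $1\le\kappa\le n^{1/4}$, and $|\xi(D)|\le C\ell^3\sqrt{\kappa\rho(D)/n}$ for all $D$. Every minimizer of $B(D)+D/t+\xi(D)$ lies within $\ell^2(n\kappa)^{1/4}$ of $d_t$.*

*Proof.* Uniformly in $D$, $\xi(D)=o(\rho(D))$. So a minimizer satisfies $D\asymp n^{1/3}$. Comparing it with $\lfloor d_t\rfloor$ through (4) and (5) gives $(D-d_t)^2n^{-4/3}\le C\ell^3\sqrt\kappa\,n^{-5/6}$. ∎

### A.3. Maxima over a window

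Let $\delta=n^{-1/50}$ and $d\in[d_n/2,d_n]$. Let $W$ be a set of integers in $[(1-\delta)d,(1+\delta)d]$. For $Y$ as in (6), define
$$\sigma^2=\alpha d\sum_{i\ne j}u_{ij}^2+\frac{\beta d_n^3}{4nd^2}\sum_iu_i^2 .\tag{8}$$

**Lemma A.3.** *If $\sigma>0$, there is a centered stationary Gaussian sequence $(\xi_D)_{D\in\mathbb Z}$ with unit variance such that, uniformly in $D,D'\in W$,*
$$\mathbb E(Y_D-Y_{D'})^2/\sigma^2=\mathbb E(\xi_D-\xi_{D'})^2+O(n^{-c}).$$
*Its correlations satisfy $|\varrho(j)|\le\min(\bar\varrho,C|j|^{-\gamma})$ for $j\ne0$, with a constant $\bar\varrho<1$.*

*Proof.* Let $\psi(t)=6\pi^{-2}\sum_{q\ge1}q^{-2}\cos(2\pi qt)$, which equals $1-6t(1-t)$ on $[0,1]$. For $t\in[0,1]$,
$$t^2+(1-t)^2=\frac{2+\psi(t)}3,\qquad\int_0^1\operatorname{saw}(y)\operatorname{saw}(y+t)\,dy=\frac{\psi(t)}{12}.$$
Put $j=D'-D$. Parametrize a bin of the $D$-partition as $x=x_0+y/D$ with $y\in[0,1)$, and let $t$ be the fractional part of $jx_0$. Modulo $1$, we have $D'x=t+y+O(\delta)$ and $jx=t+O(\delta)$. Up to $O(\delta)$, the $D'$-partition therefore cuts this bin into pieces of relative lengths $t$ and $1-t$.

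Sum over the bins, using (4) and $\mathbb E[H_DH_{D'}]=\mathbb E[K_DK_{D'}]+O(1)$, with kernels evaluated at $(X_1,X_2)$. This gives
$$\mathbb E[H_DH_{D'}]=\frac d3\Big[\int s(x)^2(2+\psi(jx))\,dx+O(\delta)\Big],$$
$$P(g_Dg_{D'})=\frac1{12d^2}\Big[\int s(x)s'(x)^2\psi(jx)\,dx+O(\delta)\Big].$$
By orthogonality of the terms of (6),
$$\mathbb E[Y_DY_{D'}]=2\sum_{i\ne i'}u_{ii'}^2\,\mathbb E[H_DH_{D'}]+\sum_iu_i^2\,P(g_Dg_{D'}).$$
Since $\int ss'^2=3\beta d_n^3/n$, we obtain
$$\mathbb E[Y_DY_{D'}]/\sigma^2=c_0+\varrho(j)+O(\delta),\qquad\varrho(j)=\int\chi(x)\psi(jx)\,dx .$$
Here $c_0$ does not depend on $D,D'$, and $\chi$ is a convex combination of the probability densities proportional to $s^2$ and $ss'^2$.

The cosine series shows that $\varrho$ is positive definite, and $\varrho(0)=1$. The function $\chi$ is $\gamma$-Hölder and $\psi$ has mean zero, so $|\varrho(j)|\le C|j|^{-\gamma}$. Finally, $\chi\le C$, $\psi\ge-1/2$, and for $j\neq0$ the set $\{x:\psi(jx)>1-\eta\}$ has measure at most $\eta$. This gives $\bar\varrho<1$. ∎

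The next proposition is the main tool. Let $\bar\Phi$ be the standard normal tail function and $\gamma_E$ Euler's constant.

**Proposition A.1.** *Suppose that*
$$\max_i\theta_i\le Cn^{-1/8}|\theta|,\qquad\sigma\ge cn^{-1/3}|\theta|>0.\tag{9}$$
*Let $N\in[n^{1/5},n]$ satisfy $|W|\le N\ell^3$, and define $a\sim\sqrt{2\log N}$ by $N\bar\Phi(a)=1$. Let $z\in\mathbb R^W$ satisfy $z_D\ge-C$ and $c\le S(z)\le C$, where $S(z)=N^{-1}\sum_{D\in W}e^{-z_D}$. Then, uniformly in $z$,*
$$\mathbb E\max_{D\in W}\big(aY_D/\sigma-z_D\big)=a^2+\gamma_E+\log S(z)+o(1).$$

*Proof.* **Step 1: replacing $Y/\sigma$ by $\xi$.** We use Lindeberg's method with a smooth maximum, as in Chatterjee (2006) and Chernozhukov, Chetverikov and Kato (2013).

Keep the notation of Lemma A.1. Set $\bar\theta_i=\theta_i/|\theta|$ and $Z_i=(F_{i,D}(X_i)/\sigma)_{D\in W}$. The conditional covariance matrix $\Sigma_i$ of $Z_i$ has entries $\sigma^{-2}P(F_{i,D}F_{i,D'})$. In $L^\ell$, a maximum of polynomially many variables costs only a constant factor. So (7) and (9) give $\mathbb E\|Z_i\|_\infty^3\le C\ell^3\bar\theta_i^3$. The random part of $F_{i,D}$ is constant on bins, so we also have $\|\sup_x|F_{i,D}(x)|\|_{L^\ell}\le C\ell\theta_in^{-1/3}$.

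Now $\sup_yP|H_D(\cdot,y)|\le C$. Replacing one $X_j$, $j<i$, by an independent copy therefore changes $F_{i,D}$ by at most $C\theta_i/n$ in $L^1(P)$. It changes an entry of $\Sigma_i$ by at most $C\ell\bar\theta_i^2n^{-2/3}$ in $L^\ell$. Burkholder's inequality for the Doob martingale of that entry yields
$$\mathbb E\max_{D,D'}|(\Sigma_i-\mathbb E\Sigma_i)_{D,D'}|\le C\ell^2\bar\theta_i^2n^{-1/6}.$$

Let $\Gamma_i\sim\mathcal N(0,\mathbb E\Sigma_i)$ be independent of each other and of the data. The function $\Psi(y)=T^{-1}\log\sum_De^{T(y_D-z_D/a)}$ is within $\ell/T$ of $\max_D(y_D-z_D/a)$. The absolute values of its second and third partial derivatives sum to at most $2T$ and $6T^2$.

Replace $Z_i$ by $\Gamma_i$ one at a time, expanding $\Psi$ at $\sum_{j<i}Z_j+\sum_{j>i}\Gamma_j$. First-order terms have mean zero, and second-order terms involve only $\Sigma_i-\mathbb E\Sigma_i$. The expected maximum changes by at most
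$$C\big(\ell/T+T\ell^2n^{-1/6}+T^2\ell^3n^{-1/8}\big),$$
which is $O(n^{-c})$ for $T=n^{1/24}$.

Chatterjee (2005) proved the following. If two Gaussian vectors in $\mathbb R^W$ have equal means, and the variances of their increments differ by at most $\eta$, then their expected maxima differ by at most $\sqrt{\eta\log|W|}$. By Lemma A.3, we may therefore replace $\sum_i\Gamma_i$ by $\xi$ at a cost $O(n^{-c})$. These errors remain $o(1)$ after multiplication by $a$.

**Step 2: independent variables.** Let $\xi_D^\circ$ be i.i.d. $\mathcal N(0,1)$. Put
$$T^\circ=\max_D(a\xi^\circ_D-z_D)-a^2,\qquad\Lambda(y)=\sum_D\bar\Phi\big(a+(y+z_D)/a\big).$$
The normal hazard rate at $x>0$ lies in $[x,x+1/x]$. Hence $N\bar\Phi(a+t/a)\le e^{-t}$ for $t\ge0$, and the two sides are equivalent uniformly for $-C\le t\le\ell^{1/4}$. Indices with $y+z_D>\ell^{1/4}$ contribute at most $\ell^3e^{-\ell^{1/4}}$ to $\Lambda(y)$. Thus $\Lambda(y)=S(z)e^{-y}+o(1)$, and $T^\circ-\log S(z)$ converges to the standard Gumbel law, whose mean is $\gamma_E$.

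The same hazard bounds give $\mathbb P(T^\circ>y)\le Ce^{-y}$ for $y\ge0$, and
$$\mathbb P(T^\circ\le-y)\le e^{-\Lambda(-y)}\le\exp(-ce^{y/2}),\qquad0\le y\le a^2/3.\tag{10}$$
Since $\min_Dz_D\le C\log\ell$, we have $\mathbb E(T^\circ)^2\le C\ell^2$. By (10) and Cauchy–Schwarz, the event $T^\circ<-a^2/3$ is negligible in expectation. So $\mathbb ET^\circ=\gamma_E+\log S(z)+o(1)$.

**Step 3: removing the dependence.** The normal comparison lemma [Leadbetter, Lindgren and Rootzén (1983), Theorem 4.2.1] gives, for levels $x_D\ge x>0$,
$$\big|\mathbb P(\xi_D\le x_D\ \forall D)-\mathbb P(\xi_D^\circ\le x_D\ \forall D)\big|\le C\sum_{D<D'}|\varrho(D'-D)|\exp\Big(\frac{-x^2}{1+|\varrho(D'-D)|}\Big).$$
Let $\vartheta=(1-\bar\varrho)/4$ and $\eta=\vartheta/20$, and suppose $x^2\ge(2-5\eta)\log N$. Lags at most $N^\vartheta$ contribute $O(\ell^3N^{-\vartheta+5\eta})$. Larger lags contribute $O(\ell^6N^{-\vartheta\gamma+5\eta})$. Both are $O(n^{-c})$.

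The distribution functions of $\max(\xi_D-z_D/a)$ and $\max(\xi^\circ_D-z_D/a)$ thus differ by $O(n^{-c})$ on $[(1-\eta)a,\infty)$. By (10) and monotonicity, this holds on all of $\mathbb R$. Outside $[-\ell,\ell]$, both have negligible tails by a Gaussian union bound. Their expectations therefore differ by $O(\ell n^{-c})$. ∎

Write $A_D=aY_D/\sigma-z_D$. Call a random $D'\in W$ a *near-maximizer* if $A_{D'}\ge\max_WA-o(1)$ for a deterministic $o(1)$. For any function $\varphi$ on $W$, possibly random,
$$\mathbb E\varphi(D')\le\mathbb E\max_W(A+\varphi)-\mathbb E\max_WA+o(1).\tag{11}$$
If $\varphi$ is deterministic and $z-\varphi$ also satisfies the assumptions of Proposition A.1, this becomes
$$\mathbb E\varphi(D')\le\log\frac{S(z-\varphi)}{S(z)}+o(1).\tag{12}$$

### A.4. Main proofs

**Proof of Theorem 3.1.** Put $d=d_h$ and $W=\{D:|D-d|\le\ell^2(n\kappa)^{1/4}\}$. Since $\kappa\le n^{1/4}$, this window is of the form required in Section A.3. By Lemmas A.1 and A.2, $\hat D\in W$ w.o.p. We may therefore replace $\hat D$ by the minimizer of the criterion over $W$.

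Take $Y=G$. By (8) and Lemma 2.1,
$$\sigma^2\sim(\alpha\tau+\beta\kappa)\varepsilon_n^2\sim v\varepsilon_n^2\asymp n^{-2/3}/m .$$
Together with (Spr), this gives (9). The $N$ of the theorem satisfies $N\asymp(n\kappa/\ell)^{1/4}$, so $|W|\le N\ell^3$ and $a\sim\lambda$.

Set $x_D=(D-d)/N$ and $z_D=a[r_h(D)-r_h(d)]/\sigma$. By (5), $z_D=(1+o(1))x_D^2/2$ uniformly on $W$. Riemann sums give $S(z)\to\sqrt{2\pi}$. By Lemma 2.2 and (4), $\hat D$ is a near-maximizer.

*Law of $\hat D$.* Let $f$ be bounded and continuous, or $f(x)=x$, or $f(x)=x^2$. Let $Z\sim\mathcal N(0,1)$. For small fixed $|t|$, inequality (12) with $\varphi(D)=tf(x_D)$ gives
$$\limsup_n\,t\,\mathbb Ef(x_{\hat D})\le\log\mathbb Ee^{tf(Z)}.$$
Divide by $|t|$ and let $t\to0$ from each side. This gives $\mathbb Ef(x_{\hat D})\to\mathbb Ef(Z)$, which proves the limit law and the convergence of the first two moments. Since $d_n-d=(1+o(1))pd_n/(3n)$, (5) yields
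$$\mathbb Er_n(\hat D)-r_n(d_n)\sim\frac3{2nd_n}\big[(d_n-d)^2+N^2\big]\sim\Big(\frac pn\Big)^2\frac{d_n}{6n}+\frac{\varepsilon_n\sqrt v}{2\lambda}.\tag{13}$$

*The winner's curse.* Fix $\eta\in[-1,1]$ and let $Y'=G+\eta\sigma U/(a\varepsilon_n)$. This process has envelope $4\omega_i+\sigma/(a\varepsilon_nn)$, whose norm is of order $m^{-1/2}$. Let $\sigma'=(1+\zeta)\sigma$ be its scale (8). Because $-\sum_{i\ne j}w_{ij}=1+1/h$,
$$\frac{\sigma'^2}{\sigma^2}=1+(1+o(1))\frac{2\eta\alpha}{a\sqrt v}+O\Big(\frac{\eta^2}{a^2}\Big).$$
Thus $\zeta\to0$, $Y'$ satisfies (9), and $S(z/(1+\zeta))\to\sqrt{2\pi}$. Moreover,
$$A_D+\eta U_D/\varepsilon_n=(1+\zeta)\big[aY'_D/\sigma'-z_D/(1+\zeta)\big].$$
Apply (11) with $\varphi=\eta U/\varepsilon_n$, and Proposition A.1 to both maxima:
$$\eta\,\mathbb EU_{\hat D}/\varepsilon_n\le\zeta a^2+o(1)=(1+o(1))\,\eta\alpha\lambda/\sqrt v+O(\eta^2)+o(1).$$
Using both signs of $\eta$ and then letting $\eta\to0$ gives
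$$\mathbb EU_{\hat D}/\varepsilon_n=(1+o(1))\alpha\lambda/\sqrt v+o(1).\tag{14}$$
By Lemma 2.2, $\mathcal E(\hat D)=\mathbb Er_n(\hat D)-r_n(d_n)+\mathbb EU_{\hat D}+o(\varepsilon_n)$. The last bracket in (1) is at least $\sqrt{2\alpha}$, so it absorbs the additive errors. Now (1) follows from (13) and (14).

Only parts 1 and 2 of Lemma 2.1 and the value of $\tau$ were used. The proof therefore covers the corrected criterion. ∎

**Proof of Proposition 3.1.** Repeat the preceding proof up to the limit law, with $Y=-U$, $d=d_n$, $h=n$, $\kappa=1$ and $N=N_0$. Now $\sigma\sim\sqrt\alpha\,\varepsilon_n$, $a\sim\sqrt{\ell/2}$, and the minimizer of $L$ over $W$ is a near-maximizer. This gives the limit law. Proposition A.1 gives $\mathbb EL(D^*)=r_n(d_n)-(1+o(1))\sigma a$.

For (2), note that $L(\hat D)-L(D^*)\ge0$, and that w.o.p. $L(D^*)=(1+o(1))3d_n/(2n)$. On the exceptional event the ratio is at most $Cn^3$, since $L\ge B\ge cn^{-2}$. ∎

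It remains to handle the schemes outside the range of Theorem 3.1.

**Lemma A.4.** *Assume (Smo) and (Spr). Suppose that either $p\ge q_0n$ for a fixed $q_0\in(0,1)$, or $p=o(n)$ and $m<n^{3/4}$. Let $W=\{D:|D-d_n|\le n^{-1/24}d_n\}$. Then $\mathbb P(\hat D\notin W)\ge c$ and $\mathcal E(\hat D)\ge cn^{-3/4}$.*

*Proof.* By Lemma A.1, (4) and (5), w.o.p. $L(D)-r_n(d_n)$ is at least $-C\ell^3\varepsilon_n$ for all $D$, and at least $cn^{-3/4}$ for all $D\notin W$. So the first claim implies the second. We prove the first in three cases.

*Case 1: $p\ge q_0n$.* Let $\vartheta=(1-q_0)^{1/3}$ and $D_1=\lfloor\vartheta d_n\rfloor$. Since $h/n\le\vartheta^3$, for all $D\in W$,
$$r_h(D)-r_h(D_1)\ge\frac{d_n}h\Big[(1-\vartheta)\Big(1-\frac{\vartheta(1+\vartheta)}2\Big)-o(1)\Big]\ge\frac{cd_n}h .$$
Here $\|w\|_F\le C/h$ and $m\ge q_0n$, so $\operatorname{Var}G_D\le Cd_n/h^2$ for $D\asymp d_n$. As $|W|=o(d_n)$, Chebyshev's inequality and a union bound give $\max_{W\cup\{D_1\}}|G_D|=o_P(d_n/h)$. By Lemma 2.2, $\mathbb P(\hat D\in W)\to0$.

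*Case 2: $p=o(n)$ and $\sqrt n\le m<n^{3/4}$.* Let $W'$ be $W$ shifted to the left by $|W|$. Proposition A.1 applies on $W\cup W'$, with $Y=G$, $d=d_n$, $N=|W|$ and $z=0$. Here $\sigma\ge cn^{-17/24}$.

If $d_h\le\min W'$, then $r_h$ is increasing on $W\cup W'$. Otherwise its oscillation there is $O(n^{-3/4})$, by (5). In both situations, for a small enough $c$, the event $\hat D\in W$ implies
$$\max_WG\ge\max_{W'}G-n^{-c}\sigma .$$
Let $D'$ maximize $G$ over $W$ when this inequality holds, and over $W'$ otherwise. It is a near-maximizer. By (12) with $\varphi=\mathbf 1_W$,
$$\mathbb P(\hat D\in W)\le\mathbb P(D'\in W)\le\log\frac{1+e}2+o(1)<\frac23 .$$

*Case 3: $m<\sqrt n$.* Let $D_1=\lfloor n^{2/5}\rfloor$ and $\mu=n^{-3/10}m^{-1/2}$. Part 1 of Lemma 2.1 and Cauchy–Schwarz give $\sum_{i\ne j}w_{ij}^2\ge1/(nm)$. Also $\mathbb EH_D^2\ge D-C$. Hence $\mathbb EG_{D_1}^2\ge c\mu^2$, while $\mathbb EG_{D_1}^4\le C\mu^4$ by Lemma A.1.

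As $G_{D_1}$ is centered, Hölder's inequality gives $\mathbb E(G_{D_1})_+\ge c\mu$. The Paley–Zygmund inequality then gives $\mathbb P(G_{D_1}\ge c\mu)\ge c$. On the other hand, $\rho(D_1)=o(\mu)$, and w.o.p. $\max_W|G|\le C\ell^3n^{-1/3}m^{-1/2}=o(\mu)$. So with probability at least $c$, the criterion is smaller at $D_1$ than anywhere in $W$. ∎

**Proof of Theorem 3.2.** Every subsequence has a further subsequence covered by Theorem 3.1 or by Lemma A.4. In the second case $\mathcal E(\hat D)/\varepsilon_n\to\infty$.

In the first case, the last bracket of (1) is at least $\sqrt{2\alpha}$, with asymptotic equality exactly when $v\sim2\alpha\lambda^2=\alpha\log(n\kappa)$. Since $v=(2\alpha+\beta)\kappa-\alpha$, this means $\kappa\sim\alpha\ell/(2\alpha+\beta)$. The first term of (1) is $o(\varepsilon_n)$ exactly when $p=o(n^{11/12})$. These two conditions are (3). ∎

**Proof of Corollary 3.1.** Lemma A.4 shows that schemes outside the range of Theorem 3.1 do not affect the minima. Parts 1 and 3 follow from (1) and (2) with $\kappa=1$. For hold-out, put $q=p/n=1/\kappa$. Then (1) is of order
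$$q^2n^{-2/3}+n^{-5/6}\big[(q\ell)^{-1/2}+(q\ell)^{1/2}\big],$$
and minimizing over $q$ gives part 2. ∎

## Appendix B: Proofs for identification

### B.1. Proof of Corollary 3.2

We again argue along subsequences. Under Lemma A.4, $\hat D$ leaves, with probability at least $c$, a window that contains $D^*$ w.o.p.

Under Theorem 3.1, we have $v\ge\kappa(\alpha+\beta)$ and $\lambda^2\le\kappa\ell/2$. Hence $N^4/N_0^4\ge1+\beta/\alpha$. The two normal limits give
$$\mathbb P(|\hat D-d_n|\le N_0)\le\mathbb P(|D^*-d_n|\le N_0)-c,$$
so $\mathbb P(\hat D\ne D^*)\ge c$. ∎

### B.2. Proof of Theorem 3.3

Let $f=\tilde s-s$ and $\nu=P_n-P$. Expanding the square shows that, up to a term not depending on $D$, $\|\hat s_D-\tilde s\|^2$ equals
$$T(D)=L(D)+2\langle s-s_D,f-\Pi_Df\rangle+2\nu(f-\Pi_Df).\tag{15}$$

**Step 1: the pilot.** Write $f=f_0+\sum_{j\le k}\eta_j\phi_j$, where $f_0=\mathbb E\tilde s-s$, $\eta_j=(\hat s_k-s_k)(t_j)$, and the $\phi_j$ are the interpolation basis functions. Each $\phi_j$ is $k$-Lipschitz, with support of length at most $3/k$.

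Since $s_k(t_j)=s(t_j)+O(k^{-1-\gamma})$, we have $\|f_0'\|_\infty\le Ck^{-\gamma}\le Cn^{-1/10}$. By Bernstein's inequality, w.o.p. $\max_j|\eta_j|\le\ell\sqrt{k/n}$. Hence $\|f'\|_\infty\le Cn^{-1/10}$ w.o.p.

For Lipschitz $\phi$, we have $\|\phi-\Pi_D\phi\|\le\|\phi'\|/D$, and likewise in sup norm. Bernstein's inequality gives, w.o.p. for all $j$ and $D$,
$$|\nu(\phi_j-\Pi_D\phi_j)|\le\frac{C\ell\sqrt k}{D\sqrt n},\qquad|\nu(f_0-\Pi_Df_0)|\le\frac{C\ell n^{-3/5}}D .$$
Summing over $j$,
$$|\nu(f-\Pi_Df)|\le C\ell^2n^{-3/5}/D.\tag{16}$$

**Step 2: $\tilde D$ nearly minimizes $L$.** Everything in this step holds w.o.p. The middle term of (15) is $O(n^{-1/10}D^{-2})$. With (16) and $\rho(D)\ge n^{-1/3}/D$, this gives $T(D)=L(D)+o(\rho(D))$ uniformly in $D$. Therefore $\tilde D\asymp n^{1/3}$.

Let $D\asymp n^{1/3}$. On a bin containing no knot of $\tilde s$, the derivative $f'$ equals a constant minus $s'$. So the pointwise expansion in (4) applies to $f$ on that bin. There are at most $k$ other bins, and each contributes an error $O(n^{-1/10}D^{-3})$. Thus
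$$\langle s-s_D,f-\Pi_Df\rangle=\frac{\int s'f'}{12D^2}+O(D^{-2-\gamma}+n^{-9/10}).$$
Since $|\int s'f'|\le Cn^{-1/10}$, there is a $C_1$ not depending on $D$ such that
$$|T(D)-L(D)-C_1|\le C\varepsilon_n\Big(n^{-c}+n^{-1/60}\,\frac{|D-d_n|}{n^{1/4}}\Big).\tag{17}$$
Put $y=|\tilde D-d_n|/n^{1/4}$. Comparing $\tilde D$ with $\lfloor d_n\rfloor$ through (5), (17) and Lemma A.1 gives $y^2\le C(\ell^3+y)$. So $\tilde D$ lies in $W=\{D:|D-d_n|\le\ell^2n^{1/4}\}$, as does $D^*$. Applying (17) on $W$ yields
$$L(\tilde D)\le L(D^*)+n^{-c}\varepsilon_n.\tag{18}$$
With (2), this proves the bound on $C_{\rm or}(\tilde D)$.

**Step 3: the best histogram is isolated.** Use the setting of the proof of Proposition 3.1. On $W$, the process $A_D=-aU_D/\sigma-z_D$ equals $-aL(D)/\sigma$ up to a constant and a uniform $o(1)$. Let $\Delta$ be the gap between the two largest values of $A$. Fix $\eta\in(0,1)$, and let $\epsilon=(\epsilon_D)$ be independent symmetric signs, independent of the data.

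Keeping only the two best indices gives
$$\mathbb E\max(A+\eta\epsilon)-\mathbb E\max A\ge\tfrac14\mathbb E(2\eta-\Delta)_+\ge\tfrac\eta4\,\mathbb P(\Delta\le\eta).$$
Apply Proposition A.1 conditionally on $\epsilon$, and then Jensen's inequality. The left-hand side equals
$$\mathbb E\log\frac{S(z-\eta\epsilon)}{S(z)}+o(1)\le\log\cosh\eta+o(1)\le\frac{\eta^2}2+o(1).$$
So $\limsup\mathbb P(\Delta\le\eta)\le2\eta$. On the event of Step 2, $\tilde D\ne D^*$ forces $\Delta=o(1)$ by (18). Since $\eta$ is arbitrary, $\mathbb P(\tilde D\ne D^*)\to0$. ∎

### B.3. Proof of Theorem 3.4

Let $s^0(x)=1/2+x$, for which $I=1$, and define $d_n$ and $r_n$ from $s^0$. Put $D_1=\lfloor d_n\rfloor$, $D_2=D_1+1$ and $\phi_i(x)=\sin(2\pi D_ix)$. For a large constant $t$, let
$$s^\pm=s^0+\frac{\ell^4\pm t}{\sqrt n}\,\phi_1+\frac{\ell^4}{\sqrt n}\,\phi_2 .$$
The derivative of the perturbation has $\gamma$-Hölder norm $O(\ell^4n^{(1+\gamma)/3-1/2})=o(1)$. Hence $s^\pm\in\mathcal F(\gamma,M)$.

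Let $\mathbb P_\pm$ be the corresponding laws of the sample. Let $L_\pm(D)=\|s^\pm-\hat s_D\|^2$, viewed as two functions of the *same* sample. Since $\int(s^+-s^-)^2/s^-\le Ct^2/n$, Cauchy–Schwarz gives, for every event $\Omega$,
$$\mathbb P_+(\Omega)\le e^{Ct^2}\,\mathbb P_-(\Omega)^{1/2}.\tag{19}$$

We have $(s^0-\Pi_Ds^0)(x)=\operatorname{saw}(Dx)/D$. By the Fourier series of $\operatorname{saw}$,
$$\langle s^0-\Pi_Ds^0,\phi_i\rangle=-\frac{\mathbf 1_{D\mid D_i}}{2\pi D_i}.\tag{20}$$
The approximation errors of $s^\pm$ are therefore
$$B_\pm(D)=\frac1{12D^2}-\frac{(\ell^4\pm t)\mathbf 1_{D\mid D_1}}{\pi D_1\sqrt n}-\frac{\ell^4\,\mathbf 1_{D\mid D_2}}{\pi D_2\sqrt n}+O(\ell^8/n).$$
The gain at $D_1$ and $D_2$ is of order $\ell^4n^{-5/6}$. By Lemma A.1, w.o.p. $|U_D|\le\ell^3\sqrt D/n$ for all $D$. Proper divisors of $D_1$ or $D_2$ satisfy $r_n(D)\ge(1+c)r_n(d_n)$. So by Lemma 2.2, w.o.p. under $\mathbb P_\pm$,
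$$L_\pm(D)\ge L_\pm(D_1)+n^{-5/6}\quad\text{for all }D\notin\{D_1,D_2\}.\tag{21}$$
By (19), both versions of (21) hold with $\mathbb P_+$-probability tending to one.

Let $\Delta_\pm=L_\pm(D_1)-L_\pm(D_2)$ and $\mu=1/(\pi D_1\sqrt n)\asymp n^{-5/6}$. Under $\mathbb P_+$,
$$\Delta_+=-t\mu+U_{D_1}-U_{D_2}+o(\mu),$$
and $\mathbb E(U_{D_1}-U_{D_2})^2\le C\mu^2$ with $C$ not depending on $t$. Also $\langle\hat s_D-\Pi_Ds^0,\phi_1\rangle=O_P(\ell^4/\sqrt n)$ for $D=D_1,D_2$. By (20),
$$\Delta_--\Delta_+=\frac{4t}{\sqrt n}\langle\hat s_{D_1}-\hat s_{D_2},\phi_1\rangle=2t\mu+o_P(\mu).$$
Fix $t$ large. With $\mathbb P_+$-probability at least $1/2$, both versions of (21) hold, $\Delta_+\le-n^{-5/6}$ and $\Delta_-\ge n^{-5/6}$. On this event, every $D$ exceeds the minimum of $L_+$ or that of $L_-$ by at least $n^{-5/6}$.

For any selector, the events $\Omega_\pm=\{L_\pm(\hat D)\ge\min L_\pm+n^{-5/6}\}$ therefore satisfy $\mathbb P_+(\Omega_+)+\mathbb P_+(\Omega_-)\ge1/2$. By (19), $\max\{\mathbb P_+(\Omega_+),\mathbb P_-(\Omega_-)\}\ge c$. ∎
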